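\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=28mm]{geometry}

\DeclareMathOperator{\Ass}{Ass}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\cx}{cx}
\DeclareMathOperator{\eend}{end}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\grade}{grade}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Image}{Image}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\projdim}{projdim}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\wt}{wt}
\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\p}{\mathfrak{p}}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
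\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{question}[theorem]{Question}
\newtheorem{para}[theorem]{}
\numberwithin{equation}{section}

\title{Asymptotic Prime Divisors, Complexities\\ and Regularity of Tensor Powers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The $n$th power of an ideal $I$ of a Noetherian ring $A$ is the image of the $n$th tensor power of the inclusion $I\to A$. We show that the main asymptotic theorems on powers of ideals hold for the tensor powers of an arbitrary homomorphism of finitely generated modules, although no Noetherian Rees algebra is then available. We also treat tensor products such as $I^{a_1}\otimes\cdots\otimes I^{a_n}$, in which the number of exponents is unbounded.

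For all these families, the associated primes form a finite set and stabilize, even after a coherent functor is applied. Over a local complete intersection the same holds for all the modules $\Ext^i_A(M,-)$ at once, with period two in $i$, and the complexities stabilize. In the graded case, the regularity of a tensor product differs from the sum of the generating degrees of its factors by a bounded quantity, which stabilizes too. In particular, $\Ass_A(M^{\otimes n})$ is eventually constant, and $\reg(M_1^{\otimes n_1}\otimes\cdots\otimes M_s^{\otimes n_s})$ is eventually a linear function. There is no restriction on the characteristic.

\medskip\noindent
{\it Key words and phrases.} Associated primes; Tensor powers; Coherent functors; Ext; Complete intersection rings; Complexity; Castelnuovo-Mumford regularity; Higman's lemma.
\end{abstract}

\section{Introduction}

All rings in this article are commutative and Noetherian. The symbol $\N$ stands for the non-negative integers, and unadorned tensor products are taken over the ring $A$.

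\subsection{Asymptotic Prime Divisors of Tensor Products}

Let $I$ be an ideal of $A$, and let $M$ and $N$ be finitely generated $A$-modules. By a theorem of Brodmann \cite{Bro79}, the set $\Ass_A(N/I^nN)$ does not depend on $n$ once $n$ is large. When $A$ is a local complete intersection, Ghosh and Puthenpurakal \cite{GP16}, \cite[Chapters~3 and 4]{Gho16} proved that $\Ass_A(\Ext^i_A(M,N/I^nN))$ eventually depends only on the parity of $i$, and that the complexity $\cx_A(M,N/I^nN)$ is eventually constant. In the graded case $\reg(I^nN)$ is eventually linear in $n$ \cite{CHT99,Kod00,TW05}.

All of these theorems rest on the Noetherian property of the Rees algebra. So it is natural to ask whether they belong to ideals, or to powers in general. The simplest test cases are the following.
\begin{enumerate}
\item[(T1)] Is $\Ass_A(M^{\otimes n})$ eventually constant? Is $\reg(M^{\otimes n})$ eventually linear?
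\item[(T2)] Is the set $\displaystyle\bigcup_{n\ge1}\ \bigcup_{a_1,\ldots,a_n\ge0}\Ass_A(I^{a_1}\otimes\cdots\otimes I^{a_n})$ finite?
\end{enumerate}
The usual method does not apply to either question. In (T1) the number of generators grows exponentially, so the modules are not the components of a finitely generated module over a finitely generated commutative algebra. In (T2) there are infinitely many parameters. We answer both questions affirmatively, in a set-up which also contains the powers of ideals.

\begin{hypothesis}\label{hyp}
Let $N$ be a finitely generated $A$-module. For $1\le j\le s$, let $B_j\to B_j'$ be a homomorphism of standard graded $A$-algebras. Let $E_j$ and $F_j$ be finitely generated $\N$-graded modules over $B_j$ and $B_j'$ respectively, and let $\varphi_j:E_j\to F_j$ be a graded $B_j$-linear map. We refer to these gradings as \emph{levels}.

A \emph{letter} is a pair $x=(j,a)$ with $1\le j\le s$ and $a\in\N$. It has \emph{species} $j$ and \emph{level} $a$. We write $\varphi_x:E_x\to F_x$ for the component of $\varphi_j$ in level $a$. For a word $w=x_1\cdots x_n$ $(n\ge0)$, set
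\[
E_w:=N\otimes E_{x_1}\otimes\cdots\otimes E_{x_n},
\]
and define $F_w$ and $\varphi_w:E_w\to F_w$ in the same way. Let $X=(X_w)$ be one of the four families
\[
\Ker(\varphi_w),\qquad \Image(\varphi_w),\qquad \Coker(\varphi_w),\qquad \Tor_q^A(N,E_{x_1},\ldots,E_{x_n}).
\]
In the last one $q$ is fixed, and $\Tor_q$ is the $q$th homology of the derived tensor product of all the arguments. For $q=0$ it is $E_w$.
\end{hypothesis}

\begin{example}\label{ex}
(i) Let $B_j=B_j'=A$, and place all modules in level $0$. Then $\varphi_1,\ldots,\varphi_s$ are arbitrary homomorphisms of finitely generated modules. We obtain the kernel, image and cokernel of $1_N\otimes\varphi_1^{\otimes n_1}\otimes\cdots\otimes\varphi_s^{\otimes n_s}$. Identity maps give $N\otimes M_1^{\otimes n_1}\otimes\cdots\otimes M_s^{\otimes n_s}$. Inclusions $I_j\to A$ give $I_1^{n_1}\cdots I_s^{n_s}N$ and $N/I_1^{n_1}\cdots I_s^{n_s}N$.

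(ii) Taking for $E_1$ a Rees algebra or a symmetric algebra, we obtain all the modules $I^{a_1}\otimes\cdots\otimes I^{a_n}$, or all the modules $\Sym^{a_1}(M)\otimes\cdots\otimes\Sym^{a_n}(M)$.
\end{example}

With unboundedly many parameters, we must say what ``eventually constant'' means.

\begin{definition}\label{def:stable}
Let $c\ge1$. Given a word, replace each letter $(j,a)$ by $(j,\min\{a,c\})$, and count how often each letter then occurs. Two words are \emph{$c$-equivalent} if, for every letter, the two counts are equal or are both at least $c$. A function on words is \emph{stable} if it is constant on the $c$-equivalence classes for some $c$.
\end{definition}

There are finitely many $c$-equivalence classes, so a stable function takes finitely many values. In Example~\ref{ex}(i), a stable function depends only on the numbers $\min\{n_j,c\}$.

Recall that a functor is \emph{coherent} if it is the cokernel of a morphism $\Hom_A(K,-)\to\Hom_A(L,-)$ with $K$ and $L$ finitely generated. The identity functor, $\Ext^i_A(M,-)$ and $\Tor_i^A(M,-)$ are examples.

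\begin{theorem}\label{thm:A}
With Hypothesis~\ref{hyp}, let $G$ be a coherent functor and $J$ an ideal of $A$. Then $\Ass_A(G(X_w))$ and $\grade(J,G(X_w))$ are stable functions of $w$. In particular, $\bigcup_w\Ass_A(G(X_w))$ is finite.
\end{theorem}

Over complete intersections the cohomological degree may vary as well.

\begin{theorem}\label{thm:B}
With Hypothesis~\ref{hyp}, let $M$ be a finitely generated $A$-module. Assume either that $A$ is a local complete intersection, or that $A=Q/({\bf f})$ for a $Q$-regular sequence ${\bf f}$ and $\projdim_Q(M)$ is finite. Then there is an integer $c$ such that
\[
\Ass_A\big(\Ext^i_A(M,X_w)\big)=\Ass_A\big(\Ext^{i'}_A(M,X_{w'})\big)
\]
whenever $w$ and $w'$ are $c$-equivalent, and either $i=i'$, or $i,i'\ge c$ and $i\equiv i'\pmod 2$. In particular, $\bigcup_w\bigcup_{i\ge0}\Ass_A(\Ext^i_A(M,X_w))$ is finite.
\end{theorem}

\subsection{Asymptotic Stability of Complexities}

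Over a local ring, the complexity $\cx_A(M,D)$ is the least $b\in\N$ for which the minimal number of generators of $\Ext^i_A(M,D)$ is $O(i^{b-1})$; see \cite{AB00}.

\begin{theorem}\label{thm:C}
In the situation of Theorem~\ref{thm:B}, suppose that $A$ is local. Then $\cx_A(M,X_w)$ is a stable function of $w$.
\end{theorem}

The two theorems of Ghosh and Puthenpurakal are the cases of Theorems~\ref{thm:B} and \ref{thm:C} in which $s=1$, $\varphi_1$ is the inclusion $I\to A$, and $X$ is the cokernel.

\subsection{Castelnuovo-Mumford Regularity of Tensor Products}

\begin{hypothesis}\label{hyp:gr}
In addition to Hypothesis~\ref{hyp}, let $A$ be standard graded over $A_0$. Assume that $N$, $B_j$, $B'_j$, $E_j$ and $F_j$ carry $\mathbb Z$-gradings which are compatible with the grading of $A$ and with the levels, and which are preserved by the given maps. The word \emph{degree} refers to these gradings.
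\end{hypothesis}

For a non-zero finitely generated graded module $D$, let $d(D)$ be the largest degree in which $D/A_+D$ is non-zero.

\begin{theorem}\label{thm:D}
With Hypothesis~\ref{hyp:gr}, suppose that $A_0$ is local. Then there is a stable function $e$ such that
\[
\reg(N\otimes E_{x_1}\otimes\cdots\otimes E_{x_n})=d(N)+d(E_{x_1})+\cdots+d(E_{x_n})+e(x_1\cdots x_n)
\]
whenever all the factors are non-zero. In particular, for non-zero finitely generated graded modules $M_1,\ldots,M_s$ there is a constant $e\ge0$ with
\[
\reg\big(M_1^{\otimes n_1}\otimes\cdots\otimes M_s^{\otimes n_s}\big)=n_1d(M_1)+\cdots+n_sd(M_s)+e\quad\text{for all }n_1,\ldots,n_s\gg0 .
\]
\end{theorem}

Ghosh \cite[Question~7.IV]{Gho16} asked for such a linear formula for products of powers of ideals. For products one only has a maximum of linear functions \cite{BC17}. Theorem~\ref{thm:D} shows that the formula does hold for tensor products. The weaker statement holds for all our families.

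\begin{theorem}\label{thm:E}
With Hypothesis~\ref{hyp:gr}, make one of the following choices for each $j$: for all $n$, the word $u_j(n)$ is the single letter $(j,n)$; or, for all $n$, it consists of $n$ copies of $(j,0)$. Set $w(\underline n):=u_1(n_1)\cdots u_s(n_s)$. Then there are finitely many affine linear functions $\ell_1,\ldots,\ell_p$ with integer coefficients such that
\[
\reg\big(X_{w(\underline n)}\big)=\max\{\ell_1(\underline n),\ldots,\ell_p(\underline n)\}\quad\text{for all }n_1,\ldots,n_s\gg0 .
\]
Here the maximum of the empty set is $-\infty$.
\end{theorem}

The article is arranged as follows. Section~\ref{sec:lit} describes earlier work. In Section~\ref{sec:prelim} we introduce a category of words which takes the place of the Rees algebra. We show that its finitely generated modules are Noetherian, and that they vanish on stable sets of words. The family $\Coker(\varphi_w)$ need not be finitely generated, and Section~\ref{sec:structure} provides a filtration which overcomes this. Theorem~\ref{thm:A} is proved in Section~\ref{sec:ass}, Theorems~\ref{thm:B} and \ref{thm:C} in Section~\ref{sec:ci}, and Theorems~\ref{thm:D} and \ref{thm:E} in Section~\ref{sec:reg}. Section~\ref{sec:end} discusses the limits of the results.

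\section{Review of Literature}\label{sec:lit}

Melkersson and Schenzel \cite{MS93} and Katz and West \cite{KW04} extended Brodmann's theorem to Tor and Ext in a fixed degree. Coherent functors were considered by Se \cite{Se15} and by Banda and Melkersson \cite{BM19}; see also \cite{Put24}. For a fixed finite number of ideals, and for multigraded modules, we refer to West \cite{Wes04} and to Dey, Ghosh, Pramanik, Puthenpurakal and Sahoo \cite{DGPPS25}. Katz and Naud\'e \cite{KN95} and Hayasaka \cite{Hay06} treated quotients of a graded module by a submodule defined over a smaller graded ring. This is the commutative prototype of Proposition~\ref{prop:filt}. Over complete intersections, Puthenpurakal \cite{Put13} let the cohomological degree vary for finitely generated modules over Rees algebras, and the quotients $N/I^nN$ were handled in \cite{GP16}.

For several ideals, Ghosh \cite[Chapter~5]{Gho16} proved a linear bound on the regularity. Bruns and Conca \cite{BC17} described the function precisely; see also \cite{BCH13,BCV21}. The regularity of (co)homology modules involving powers of ideals is studied in \cite{GNP26}.

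The study of torsion in tensor powers goes back to Auslander \cite{Aus61}; see also \cite{CIPW15}. Over a polynomial ring, Caviglia \cite{Cav07} proved that $\reg(M\otimes N)\le\reg(M)+\reg(N)$ if $\dim\Tor_1(M,N)\le1$. Theorem~\ref{thm:D} needs no condition on dimensions. If $A$ contains $\mathbb Q$, then $M^{\otimes n}$ is a direct sum of Schur modules, and (T1) can be approached through multigraded algebra. No such decomposition exists in general. We know of no earlier answer to (T1) or (T2).

Theorem~\ref{thm:noeth} is proved by the Gr\"obner method of Sam and Snowden \cite{SS17}, which is based on Higman's lemma \cite{Hig52}. Our category combines their category $\mathbf{FI}_d$ with the polynomial coefficients of Nagel and R\"omer \cite{NR19}. We claim no novelty for that argument, and include it because we need this particular combination.

\section{Preliminaries on Modules over Words}\label{sec:prelim}

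\begin{para}[\textbf{The Category of Words}]\label{para:cat}
For each species $j$, fix a finite set $Y_j$ of \emph{variables} and a finite set $S_j$ of \emph{colours}. Each colour $\sigma$ is given a level $a(\sigma)\in\N$. These data define a category $\C$ whose objects are the words.

Let $u=x_1\cdots x_m$ be a word. We introduce \emph{markers} $1,\ldots,m$, where the marker $l$ has the species and the level of $x_l$. A \emph{symbol} is a marker or a colour. Let $\Sigma_u$ be the set of pairs $(\sigma,\mu)$, where $\sigma$ is a symbol, of species $j$ say, and $\mu$ is a monomial in $Y_j$. Set
\[
\tau(\sigma,\mu):=\big(j,\ a(\sigma)+|\mu|\big),
\]
where $|\mu|$ is the sum of the exponents. We apply $\tau$ to words over $\Sigma_u$ letter by letter.

A \emph{morphism} $f:u\to w$ is a word over $\Sigma_u$ in which every marker occurs exactly once, and which satisfies $\tau(f)=w$. Let $f=(\sigma_1,\mu_1)\cdots(\sigma_n,\mu_n)$, and let $h:w\to w'$ be a second morphism. The composite $hf$ is obtained from $h$ by replacing each letter $(l,\nu)$ whose symbol is a marker with $(\sigma_l,\mu_l\nu)$.

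Thus a morphism permutes the positions, inserts coloured positions, and multiplies each position by a monomial. Each set $\Hom_\C(u,w)$ is finite, and permutations are isomorphisms.

A \emph{$\C$-module} (over $A$) is a functor $w\mapsto V_w$ from $\C$ to $A$-modules. Let $P^u$ be the $\C$-module for which $P^u_w$ is the free $A$-module on $\Hom_\C(u,w)$. A $\C$-module is \emph{finitely generated} if it is a quotient of a finite direct sum of modules $P^u$. Its values are then finitely generated $A$-modules.
\end{para}

We say that $(\sigma,\mu)$ \emph{divides} $(\sigma',\mu')$ if $\sigma=\sigma'$ and $\mu$ divides $\mu'$. For words $f,g$ over $\Sigma_u$, write $f\preceq g$ if the letters of $f$ divide, in order, the letters of a subsequence of $g$. By the lemmas of Dickson and Higman \cite{Hig52}, this is a well partial order. That is, every infinite sequence has an infinite weakly increasing subsequence, and every upward closed set is generated by finitely many elements.

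Call a morphism \emph{monotone} if its markers occur in increasing order. If $f\preceq g$ are morphisms with source $u$, then the unmatched letters of $g$ are coloured, since each marker occurs once in each word. Hence
\begin{equation}\label{eq:mono}
f\preceq g\quad\Longrightarrow\quad g=hf\ \text{ for some monotone morphism }h .
\end{equation}

\begin{theorem}\label{thm:noeth}
Every finitely generated $\C$-module is Noetherian.
\end{theorem}

\begin{proof}
It suffices to treat $P^u$. Order $\Sigma_u$ totally, first by the symbol and then by a monomial order. Give each set $\Hom_\C(u,w)$ the lexicographic order $<$. If $h$ is monotone, then $f<f'$ implies $hf<hf'$.

Let $U\subseteq P^u$ be a submodule, and let $f:u\to w$. Let $J_U(f)$ be the ideal of those $a\in A$ for which $U_w$ contains an element $af+(\text{terms smaller than }f)$. By \eqref{eq:mono}, $f\preceq g$ implies $J_U(f)\subseteq J_U(g)$. If $U\subseteq U'$ and $J_U(f)=J_{U'}(f)$ for all $f$, then $U=U'$, by induction on the leading term.

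Suppose that $U_1\subsetneq U_2\subsetneq\cdots$ is an infinite chain. Choose $f_k$ with $J_{U_k}(f_k)\subsetneq J_{U_{k+1}}(f_k)$. There are $k_1<k_2<\cdots$ with $f_{k_1}\preceq f_{k_2}\preceq\cdots$. Then
\[
J_{U_{k_1}}(f_{k_1})\subsetneq J_{U_{k_2}}(f_{k_2})\subsetneq\cdots,
\]
which is impossible because $A$ is Noetherian.
\end{proof}

\begin{para}[\textbf{Stable Sets}]\label{para:moves}
Definition~\ref{def:stable} makes sense for words over any finite disjoint union of sets $\N^r$. One \emph{truncates} a letter by replacing each coordinate $a$ with $\min\{a,c\}$, and then counts as before. In particular it applies to words over $\Sigma_u$, where the coordinates are the exponents. A set of words is \emph{stable} if its indicator function is stable.

The relation of $c$-equivalence is generated by the permutations and the following two moves.
\begin{enumerate}
\item[(M1)] Increase by one a coordinate which is at least $c$.
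\item[(M2)] Append a letter whose truncation is shared by at least $c$ letters of the word.
\end{enumerate}
Indeed, (M1) connects a word with its truncation, and (M2) then adjusts the counts. If $c'\ge c$, then $c'$-equivalent words are $c$-equivalent. So finitely many stable functions admit a common $c$.
\end{para}

\begin{lemma}\label{lem:Dv}
Let $V$ be a $\C$-module and let $v\in V_u$. Then the set $D_v$ of all morphisms $f$ with source $u$ and $fv\ne0$ is a stable set of words over $\Sigma_u$.
\end{lemma}

\begin{proof}
The property of being a morphism is invariant under $c$-equivalence for $c\ge2$. The set of morphisms which kill $v$ is invariant under permutations. By \eqref{eq:mono} it is upward closed among the morphisms with source $u$. Let $f_1,\ldots,f_p$ be its minimal elements. Then a morphism $f$ kills $v$ if and only if, for some $k$, the letters of $f_k$ divide letters of $f$ in distinct positions, taken in any order.

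Let $c\ge2$ be at least the length of every $f_k$ and at least every exponent in every $f_k$. Then (M1) does not affect the last condition. Neither does (M2). Indeed, a matching which uses the appended letter uses at most $c-1$ other letters, so an unused letter with the same truncation can replace it.
\end{proof}

\begin{lemma}\label{lem:image}
If $D$ is a stable set of words over $\Sigma_u$, then $\tau(D)$ is stable.
\end{lemma}

\begin{proof}
Let $D$ be a union of $c$-equivalence classes. Clearly $\tau(D)$ is invariant under permutations. Choose $c_1$ such that every element of $\Sigma_u$ whose image has level at least $c_1$ has an exponent greater than $c$. This exponent can be raised or lowered by one without leaving $D$. So membership in $\tau(D)$ is invariant under (M1) with threshold $c_1$.

Let $b\ge1$ bound the sizes of the fibres of $\tau$ over the letters of level at most $c_1$, and put $c_2:=\max\{c_1,bc\}$. We check invariance under (M2) with threshold $c_2$. By the first paragraph we may truncate all levels at $c_1$. So we must compare $w$ and $wx$, where $x$ has level at most $c_1$ and occurs at least $bc$ times in $w$.

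If $f\in D$ lies over $w$, then some letter over $x$ occurs at least $c$ times in $f$. Appending it gives an element of $D$ over $wx$. If $f\in D$ lies over $wx$, then some letter over $x$ occurs at least $c+1$ times in $f$. Deleting one occurrence and permuting gives an element of $D$ over $w$.
\end{proof}

\begin{corollary}\label{cor:vanish}
If $V$ is a finitely generated $\C$-module, then $\{w:V_w\ne0\}$ is stable.
\end{corollary}

\begin{proof}
This set is the union of the sets $\tau(D_v)$, where $v$ runs over a finite set of generators.
\end{proof}

\section{Module Structures on Tensor Products}\label{sec:structure}

We now assume Hypothesis~\ref{hyp}.

\begin{para}[\textbf{Two Categories}]\label{para:two}
Let the variables $Y_j$ index level one generators of $B_j$. Let the colours $\sigma\in S_j$ index generators $e_\sigma$ of $E_j$, with $e_\sigma$ of level $a(\sigma)$. This defines $\C$. A morphism $(\sigma_1,\mu_1)\cdots(\sigma_n,\mu_n)$ with source $x_1\cdots x_m$ acts by
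\begin{equation}\label{eq:action}
z\otimes e_1\otimes\cdots\otimes e_m\longmapsto z\otimes\mu_1e_{\sigma_1}\otimes\cdots\otimes\mu_ne_{\sigma_n}\qquad(z\in N,\ e_l\in E_{x_l}).
\end{equation}
This makes $E=(E_w)$ a $\C$-module. It is generated by its value $N$ at the empty word, so it is finitely generated.

Enlarge $Y_j$ and $S_j$ to finite sets $Y'_j$ and $S'_j$ which index generators of $B'_j$ and $F_j$. Here the old indices stand for the images of the old generators. We obtain a category $\C'\supseteq\C$ with the same objects. The family $F=(F_w)$ is a finitely generated $\C'$-module, and $\varphi:E\to F$ is $\C$-linear. By Theorem~\ref{thm:noeth}, $\Ker(\varphi)$ and $\Image(\varphi)$ are finitely generated $\C$-modules.
\end{para}

\begin{para}[\textbf{Module Structure on Tor}]\label{para:tor}
Resolve $E_j$ by finitely generated free modules over the polynomial ring $A[Y_j]$, graded by level, with the colours as the basis in homological degree $0$. The part $R_x$ of this resolution in the level of $x=(j,a)$ is an $A$-free resolution of $E_x$. Let $R^N$ be a resolution of $N$ by finitely generated free modules, and set $R_w:=R^N\otimes R_{x_1}\otimes\cdots\otimes R_{x_n}$.

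The colours are cycles. Hence \eqref{eq:action}, with the usual sign for permuting the factors, makes $R$ a complex of $\C$-modules. A basis tensor of homological degree $q$ has at most $q$ factors of positive homological degree. So the $q$th term of $R$ is generated by finitely many tensors, which belong to words of length at most $q$. By Theorem~\ref{thm:noeth}, the fourth family of Hypothesis~\ref{hyp} is a finitely generated $\C$-module.
\end{para}

The family $\Coker(\varphi)$ is a $\C$-module which need not be finitely generated, as $N/I^nN$ already shows. We therefore use a larger class.

\begin{definition}
A homomorphism of $\C$-modules is a \emph{near isomorphism} if its kernel and cokernel are finitely generated over $\C$. A $\C$-module $Z$ is \emph{admissible} if there is a near isomorphism $U\to Z$ in which $U$ is the restriction of a finitely generated $\C'$-module.
\end{definition}

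A finitely generated $\C$-module is admissible, with $U=0$. So is $\Coker(\varphi)$, with $U=F$. Thus \emph{every family $X$ of Hypothesis~\ref{hyp} is admissible}. The results on admissible modules below hold for any pair $\C\subseteq\C'$ obtained by enlarging the sets of variables and colours, and over any ground ring.

\begin{lemma}\label{lem:closure}
{\rm (i)} A morphism of complexes of $\C$-modules which is a near isomorphism in each term induces near isomorphisms on homology.

{\rm (ii)} Let $Z$ be admissible. Then $G(Z)$ is admissible for every coherent functor $G$. So is each homology module of $K\otimes Z$, for every complex $K$ of finitely generated free $A$-modules.
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:noeth}, the finitely generated $\C$-modules form a Serre subcategory. The near isomorphisms are exactly the maps which become invertible in the quotient category. The quotient functor is exact, and this gives (i).

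A finite presentation of $L$ exhibits $\Hom_A(L,Z)$ as the kernel of a map $Z^a\to Z^b$ given by a matrix over $A$. So each functor in (ii) is built from finite direct sums, kernels and cokernels of natural maps. By (i) it preserves near isomorphisms. By Theorem~\ref{thm:noeth} it preserves finitely generated $\C'$-modules.
\end{proof}

\begin{proposition}\label{prop:filt}
Let $Z$ be admissible. Then there is a finitely generated $\C'$-module $V$ such that each $Z_w$ has a finite filtration by $A$-submodules whose associated graded module is isomorphic to $V_w$.
\end{proposition}

\begin{proof}
For a morphism $f$ of $\C'$, let $\|f\|$ be the number of occurrences in $f$ of colours and variables which do not belong to $\C$, counted with multiplicity. Then $\|hf\|=\|h\|+\|f\|$, and $\|f\|=0$ exactly when $f$ lies in $\C$. In particular, every $\C$-module becomes a $\C'$-module if the morphisms with $\|f\|>0$ act as zero.

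Let $\pi:U\to Z$ be a near isomorphism as in the definition. Choose a finite set $\Gamma$ which generates $U$ over $\C'$ and contains a set of generators of $\Ker(\pi)$ over $\C$. Let $U^k$ be the $A$-span of the elements $fv$ with $v\in\Gamma$ and $\|f\|\le k$, and put $U^{-1}=0$. Then
\[
\Ker(\pi)\subseteq U^0\subseteq U^1\subseteq\cdots\qquad\text{and}\qquad fU^k\subseteq U^{k+\|f\|}.
\]
For each $w$ we have $U^k_w=U_w$ when $k$ is large.

The sum $\gr(U)=\bigoplus_{k\ge0}U^k/U^{k-1}$ is a $\C'$-module on which $f$ raises $k$ by $\|f\|$. It is generated by the classes of the elements of $\Gamma$. By Theorem~\ref{thm:noeth}, its submodule $\gr_+(U)=\bigoplus_{k\ge1}U^k/U^{k-1}$ is finitely generated. The $\C$-modules $U^0/\Ker(\pi)$ and $\Coker(\pi)$ are finitely generated, and we regard them as $\C'$-modules as above. Now take
\[
V:=\big(U^0/\Ker(\pi)\big)\oplus\gr_+(U)\oplus\Coker(\pi),
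\]
and filter $Z_w$ by $0\subseteq\pi(U^0_w)\subseteq\pi(U^1_w)\subseteq\cdots\subseteq\pi(U_w)\subseteq Z_w$.
\end{proof}

\section{Asymptotic Associated Primes: Finiteness and Stability}\label{sec:ass}

We first prove finiteness, and then examine one prime at a time.

\begin{lemma}\label{lem:finite}
A finitely generated $\C'$-module $V$ has a finite filtration by submodules such that, in each quotient, all non-zero elements have the same annihilator, and this annihilator is prime. In particular, $\bigcup_w\Ass_A(V_w)$ is finite.
\end{lemma}

\begin{proof}
Suppose that $V\ne0$. Let $\p$ be maximal among the annihilators of the non-zero elements of all the $V_w$. Then $\p$ is prime, and $V':=(0:_V\p)$ is a non-zero submodule. By maximality, each non-zero element of $V'$ has annihilator $\p$. Repeat the construction with $V/V'$. The process stops by Theorem~\ref{thm:noeth}.
\end{proof}

\begin{theorem}\label{thm:adm}
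If $Z$ is admissible, then $\Ass_A(Z_w)$ is a stable function of $w$.
\end{theorem}

\begin{proof}
With $V$ as in Proposition~\ref{prop:filt}, we have $\Ass_A(Z_w)\subseteq\Ass_A(V_w)$. So $\bigcup_w\Ass_A(Z_w)$ is finite by Lemma~\ref{lem:finite}. It remains to show, for a fixed prime $\p$, that the set
\[
\{w:\p\in\Ass_A(Z_w)\}=\{w:\Hom_A(A/\p,Z_w)_\p\ne0\}
\]
is stable. The module $\Hom_A(A/\p,Z)$ is admissible by Lemma~\ref{lem:closure}. Let $W$ be the finitely generated $\C'$-module which Proposition~\ref{prop:filt} attaches to it. The set in question is $\{w:(W_w)_\p\ne0\}$. It is stable by Corollary~\ref{cor:vanish}, applied over $A_\p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
The module $G(X)$ is admissible, so Theorem~\ref{thm:adm} gives the assertion on associated primes. The Koszul homology modules of $G(X)$ on a finite set of generators of $J$ are admissible too. By Theorem~\ref{thm:adm}, each of them vanishes on a stable set of words. These finitely many sets determine the grade.
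\end{proof}

The same filtrations determine the growth of the Betti and Bass numbers.

\begin{corollary}
Let $A$ be local with residue field $k$, let $\varphi$ be a homomorphism of finitely generated $A$-modules, and fix $i$. For large $n$, the $i$th Betti number and the $i$th Bass number of $\Coker(\varphi^{\otimes n})$ are each given by a finite sum $\sum_{m\ge1}p_m(n)m^n$, where the $p_m$ are polynomials.
\end{corollary}

\begin{proof}
On the words $(1,0)\cdots(1,0)$, the category $\C'$ is $\mathbf{FI}_d$, where $d$ is the number of colours. Apply Proposition~\ref{prop:filt} to $\Tor_i^A(k,\Coker(\varphi))$ and to $\Ext^i_A(k,\Coker(\varphi))$, where $\Coker(\varphi)$ denotes the whole family. It shows that both numbers are dimension functions of finitely generated $\mathbf{FI}_d$-modules over $k$. Such a function has the stated form for large $n$ by \cite[Section~7.1]{SS17}.
\end{proof}

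\section{Asymptotic Stability over Complete Intersection Rings}\label{sec:ci}

The idea is to treat the cohomological degree as the level of one further letter.

\begin{para}[\textbf{Reductions}]\label{para:red}
The families $X$ commute with flat base change. Suppose that $A$ is a local complete intersection. The associated primes of a finitely generated $A$-module are the contractions of those of its completion, and complexities do not change under completion. So we may replace $A$ by $\widehat A$, which is a regular local ring modulo a regular sequence.

Thus in both cases we may assume that $A=Q/(f_1,\ldots,f_r)$ with $\projdim_Q(M)$ finite. Now cover $\Spec(Q)$ by finitely many principal open sets on which $M$ has a finite free resolution. Associated primes are computed locally. So we may assume that $M$ has a finite resolution by finitely generated free $Q$-modules. If $A$ is local, we reach the same situation by localizing $Q$.
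\end{para}

\begin{para}[\textbf{The Eisenbud-Shamash Resolution}]\label{para:ES}
Let $T:=A[t_1,\ldots,t_r]$, with each $t_l$ in cohomological degree $2$. From the above resolution over $Q$, Eisenbud \cite[Section~7]{Eis80} constructs a resolution of $M$ by finitely generated free $A$-modules. Its $A$-dual $K$ is a finitely generated free graded $T$-module, concentrated in non-negative degrees, and the differential of $K$ is $T$-linear. For every $A$-module $D$ we have $\Ext^i_A(M,D)=H^i(K\otimes D)$.
\end{para}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Add to both $\C$ and $\C'$ a new species $0$, with variables $t_1,\ldots,t_r$ and with no colours. Morphisms then preserve the number of letters of species $0$.

Give each $t_l$ level one. Let $L$ be a finitely generated free graded $T$-module with its basis in non-negative levels, and let $Z$ be a module over one of the two original categories. We define a module $L\boxtimes Z$ over the enlarged category. Suppose that a word has exactly one letter $(0,i)$ of species $0$, and let $w$ be what remains when this letter is deleted. The value of $L\boxtimes Z$ on this word is $L_i\otimes Z_w$. Its value on all other words is zero. The monomial in the position of species $0$ acts on $L$, and the rest of a morphism acts on $Z$.

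The functor $L\boxtimes-$ is exact, and $T(-p)\boxtimes P^u=P^{(0,p)u}$. So it preserves finitely generated modules and near isomorphisms.

For $-2\le h\le1$, let $L^h$ be the $T$-module with $L^h_i:=K^{2i+h}$. It is finitely generated and free, with its basis in non-negative levels. The differential of $K$ gives $T$-linear maps $L^h\to L^{h+1}$ which preserve levels. For $h\in\{-1,0\}$, let $H^h$ be the homology of
\[
L^{h-1}\boxtimes X\longrightarrow L^h\boxtimes X\longrightarrow L^{h+1}\boxtimes X .
\]
Its value on the word $(0,i)w$ is $\Ext_A^{2i+h}(M,X_w)$.

Let $U\to X$ be a near isomorphism with $U$ finitely generated over $\C'$. The homology of the corresponding complex for $U$ is finitely generated, by Theorem~\ref{thm:noeth}. It maps to $H^h$ by a near isomorphism, by Lemma~\ref{lem:closure}(i). So $H^h$ is admissible. By Theorem~\ref{thm:adm}, there is $c_0$ such that, for each of the two values of $h$, the set $\Ass_A(\Ext_A^{2i+h}(M,X_w))$ depends only on $\min\{i,c_0\}$ and on the $c_0$-equivalence class of $w$. The theorem follows with $c=2c_0$.
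\end{proof}

The conclusion can be checked on a finite affine open cover. So it also holds for the coordinate ring of an affine variety which is locally a complete intersection.

\begin{proof}[Proof of Theorem~\ref{thm:C}]
We use \ref{para:red} and \ref{para:ES}, and now take $T$ as the ground ring. Since $T$ is flat over $A$, the module $T\otimes X$ is admissible over $T$. The differential of $K$ is a square-zero endomorphism of a finitely generated free $T$-module, and $K\otimes X=K\otimes_T(T\otimes X)$. Let $k$ be the residue field of $A$. Two applications of Lemma~\ref{lem:closure}(ii) show that
\[
W_w:=k\otimes\bigoplus_{i\ge0}\Ext^i_A(M,X_w)
\]
defines an admissible module over $T$. By Theorem~\ref{thm:adm}, $\Ass_T(W_w)$ is stable, and hence so is $\dim_T(W_w)$. Finally, $W_w$ is a finitely generated graded module over $k[t_1,\ldots,t_r]$. By the Hilbert-Serre theorem, its dimension is $\cx_A(M,X_w)$.
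\end{proof}

\section{Asymptotic Linearity of Regularity}\label{sec:reg}

We now assume Hypothesis~\ref{hyp:gr}. For a graded module $D$, let $\eend(D)$ be the supremum of the degrees in which $D$ is non-zero. Let ${\bf z}=z_1,\ldots,z_g$ generate $A_1$ over $A_0$. For every finitely generated graded $A$-module $D$, the regularity defined by the local cohomology modules $H^i_{A_+}(D)$ satisfies
\begin{equation}\label{eq:reg}
\reg(D)=\max\{\eend(H_q({\bf z};D))-q:0\le q\le g\},
\end{equation}
where $H_q({\bf z};D)$ is Koszul homology. This holds over any Noetherian base $A_0$; see \cite{BCV21}.

\begin{para}[\textbf{Weights}]\label{para:wt}
Choose the generators in \ref{para:two} and the resolutions in \ref{para:tor} to be homogeneous. The \emph{weight} of a variable or a colour is the degree of the generator which it indexes. Markers have weight $0$. Extend $\wt$ additively to monomials, letters and morphisms. A \emph{graded} module is one whose values are graded, and on which each morphism $f$ acts homogeneously of degree $\wt(f)$. All the constructions of Section~\ref{sec:structure} preserve gradings.

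Let $V$ be a finitely generated graded module with $A_+V=0$, and let $\Gamma$ be a finite set of homogeneous generators. The elements $fv$ with $v\in\Gamma$ span $V$ over $A_0$. Hence
\begin{equation}\label{eq:end}
\eend(V_w)=\max\{\deg(v)+\wt(f):v\in\Gamma,\ f\in D_v,\ \tau(f)=w\}.
\end{equation}
\end{para}

\begin{proof}[Proof of Theorem~\ref{thm:E}]
Each module $H_q({\bf z};X)$ is admissible, graded and annihilated by $A_+$. Passing to the associated graded module of a finite filtration by graded submodules does not change $\eend$. By \eqref{eq:reg} and Proposition~\ref{prop:filt}, it suffices to treat $\eend(V_{w(\underline n)})$ for $V$ as in \ref{para:wt}.

By Lemma~\ref{lem:Dv}, each $D_v$ is a finite union of $c$-equivalence classes, with $c\ge2$. In view of \eqref{eq:end}, we may fix one class $\Delta$ and maximize $\wt(f)$ over the $f\in\Delta$ with $\tau(f)=w(\underline n)$. We may assume that such an $f$ exists for some $\underline n$.

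Up to permutation, these words $f$ are described by finitely many coordinates. If $u_j(n)$ is a single letter, then $f$ has exactly one letter of species $j$. Its symbol is determined by $\Delta$, and its exponents are the coordinates of species $j$. If $u_j(n)$ consists of copies of $(j,0)$, then the coordinates of species $j$ are the multiplicities of the finitely many letters over $(j,0)$.

Membership in $\Delta$ prescribes some of the coordinates, and requires the others to be at least $c$. Call the latter \emph{free}. The condition on $\tau(f)$ says that, for each $j$, the coordinates of species $j$ add up to $n_j$ minus a constant. The weight is an affine linear function of the coordinates.

If some species has no free coordinate, then $\Delta$ contributes nothing for large $\underline n$. Otherwise the maximum is attained by making, in each species, all free coordinates equal to $c$ except for one of the largest weight. For large $\underline n$, this maximum is an affine linear function of $\underline n$ with integer coefficients.
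\end{proof}

For tensor products we can identify the slopes, and let the number of exponents vary.

\begin{proof}[Proof of Theorem~\ref{thm:D}]
We may assume that $N\neq0$. Let $k$ be the residue field of $A$ at its homogeneous maximal ideal. By Nakayama's lemma, $d(D)=\eend(D\otimes k)$. So a tensor product of non-zero modules is non-zero, and $d$ is additive on tensor products. Set
\[
e(w):=\reg(E_w)-d(E_w)\quad\text{if }E_w\ne0,\qquad e(w):=-\infty\quad\text{otherwise}.
\]
The term $q=0$ in \eqref{eq:reg} shows that $e(w)\ge0$ when $E_w\ne0$. We prove that $e$ is stable in three steps.

\medskip
{\bf Step 1: the slopes.} The construction of the $\C$-module $E$ only requires $E_j$ to be finitely generated over $A[Y_j]$. Shrink each $Y_j$ until it is minimal with this property, and choose the colours accordingly. If $Y_j$ is empty, then each $\Sigma_u$ has only finitely many letters of species $j$.

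Suppose that $Y_j$ is not empty, and let $\rho_j$ be the largest weight of its elements. Call a variable \emph{heavy} if its weight is $\rho_j$, and \emph{light} otherwise. No $y\in Y_j$ is nilpotent on $E_j\otimes k$. Otherwise $E_j\otimes k$ would be finitely generated over the remaining variables, and by Nakayama's lemma in each level so would $E_j$. Applying this to a heavy variable, we see that for large $a$ the module $E_{(j,a)}$ is non-zero and
\[
\delta_j(a):=d(E_{(j,a)})-\rho_ja
\]
is bounded below. It is also non-increasing for large $a$, because then $E_{(j,a+1)}=\sum_{y\in Y_j}yE_{(j,a)}$. So $\delta_j(a)$ is eventually constant.

\medskip
{\bf Step 2: the defect of a morphism.} For $0\le q\le g$, the graded $\C$-module $H_q({\bf z};E)$ is finitely generated and annihilated by $A_+$. Let $\Gamma_q$ be a finite set of homogeneous generators. Fix $v\in\Gamma_q$, belonging to a word $u$ of length $m$. For $\xi\in\Sigma_u$ with $E_{\tau(\xi)}\ne0$, put
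\[
\nu(\xi):=\wt(\xi)-d(E_{\tau(\xi)}).
\]
This is defined for every letter of every $f\in D_v$. Let $\nu(f)$ be the sum of these values over the letters of $f$. By \eqref{eq:reg} and \eqref{eq:end},
\begin{equation}\label{eq:e}
e(w)=\max\{\deg(v)-q-d(N)+\nu(f):0\le q\le g,\ v\in\Gamma_q,\ f\in D_v,\ \tau(f)=w\}.
\end{equation}
If $\xi=(\sigma,\prod_yy^{\alpha_y})$ lies over $(j,a)$ and $Y_j$ is not empty, then
\begin{equation}\label{eq:nu}
\nu(\xi)=\wt(\sigma)-\rho_ja(\sigma)-\delta_j(a)-\sum_y\alpha_y\big(\rho_j-\wt(y)\big).
\end{equation}
So there is an integer $b\ge0$ with $\nu(\xi)\le b$ for all $\xi$.

We claim that $\nu(\xi)\le0$ for every coloured letter $\xi=(\sigma,\mu)$ of every $f\in D_v$. If not, then $\mu e_\sigma$ has degree greater than $d(E_{\tau(\xi)})$, so it lies in $A_+E_{\tau(\xi)}$. By \eqref{eq:action}, the map $E_u\to E_{\tau(f)}$ induced by $f$ then has the form $\sum_lz_l\psi_l$, with $A$-linear maps $\psi_l$. Such a map induces zero on Koszul homology, which contradicts $fv\ne0$. This proves the claim.

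It follows that $\nu(f)\le mb$ for all $f\in D_v$. By \eqref{eq:e}, the function $e$ is bounded above, so it takes finitely many values.

\medskip
{\bf Step 3: stability.} By \eqref{eq:e} and Lemma~\ref{lem:image}, it now suffices to show that
\[
D_{v,p}:=\{f\in D_v:\nu(f)\ge p\}
\]
is stable for every integer $p$. Using Lemma~\ref{lem:Dv}, Step 1 and \eqref{eq:nu}, choose $c\ge2$ such that
\begin{enumerate}[(a)]
\item $D_v$ is a union of $c$-equivalence classes;
\item each $\delta_j(a)$ is constant for $a\ge c$;
\item $\nu(\xi)<p-mb$ if a light variable has exponent at least $c$ in $\xi$;
\item $c>mb-p$.
\end{enumerate}
Let $f'$ arise from $f$ by one of the moves in \ref{para:moves}. By (a) we may assume that both words lie in $D_v$. Suppose that a light variable has exponent at least $c$ in some letter of $f$. Then the same is true of $f'$, and neither word lies in $D_{v,p}$, by (c) and Step 2. So we may assume that all light exponents in $f$ are less than $c$.

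A move (M1) now raises the exponent of a heavy variable in a letter of level at least $c$. It does not change $\nu$, by \eqref{eq:nu} and (b).

Consider a move (M2) which appends $\xi$. At least $c$ letters of $f$ have the same truncation as $\xi$. They are coloured, because $c\ge2$. They can differ from $\xi$ only in heavy exponents which are at least $c$. So they all have the value $\nu(\xi)$, which is at most $0$. If $\nu(\xi)=0$, then $\nu(f')=\nu(f)$. Otherwise $\nu(f')\le\nu(f)\le mb-c<p$ by (d). In every case, $f$ lies in $D_{v,p}$ if and only if $f'$ does.

Hence $e$ is stable. The last assertion is the case of Example~\ref{ex}(i) with $N=A$.
\end{proof}

\section{Summary and Conclusions}\label{sec:end}

We have shown that stability of associated primes, periodicity over complete intersections and linearity of regularity are properties of tensor constructions. They do not require a commutative Rees algebra, or a bound on the number of factors. The proofs give no estimate for the threshold $c$, and they do not identify the stable sets of primes. The antisymmetric tensor used in \cite{Aus61,CIPW15} identifies a part of one such set.

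\begin{example}
Let $A$ be local, and let $m_1,\ldots,m_r$ be minimal generators of $M\neq0$. Let $J$ be the ideal of the entries of a minimal presentation matrix of $M$. Then $\bigwedge^rM\cong A/J$, and $M/JM$ is free over $A/J$. Antisymmetrization gives a map $A/J\to M^{\otimes r}$. It is split by taking the coefficient of $m_1\otimes\cdots\otimes m_r$ modulo $J$. So $A/J$ is a direct summand of $M^{\otimes n}$ for all $n\ge r$, and the stable value of $\Ass_A(M^{\otimes n})$ contains $\Ass_A(A/J)$.
\end{example}

The next example shows that two natural enlargements of our class of families are impossible.

\begin{example}
Let $k$ be a field of characteristic $p>0$, and let
\[
A=k[t,x,y]/\big(xy(x-y)(x-ty)\big).
\]
Katzman \cite{Kat96} proved that the modules $A/(x^q,y^q)$, for $q=p^e$, have infinitely many associated primes in total. On the one hand, $A/(x^q,y^q)=A/(x)^q\otimes A/(y)^q$. So in Theorem~\ref{thm:A} the cokernel of a tensor product cannot be replaced by the tensor product of the cokernels. On the other hand, $A/(x^q,y^q)$ is the $q$th divided power of the module $A/(x,y)$. So the theorem, which covers tensor powers and symmetric powers, fails for divided powers.
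\end{example}

The questions of \cite[Section~7.1]{Gho16} on Tor in unbounded degree and on Gorenstein rings are not treated here. We close with two questions raised by our results.

\begin{question}
Can the stable value of $\Ass_A(M^{\otimes n})$, and the constant $e$ in Theorem~\ref{thm:D}, be described in terms of the schemes of locally free quotients of $M$?
\end{question}

\begin{question}
Let $M$ be a graded module over a polynomial ring. How large must $n$ be, in terms of a presentation of $M$, for $\reg(M^{\otimes n})$ to become linear?
\end{question}

\end{document}
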